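\documentclass[12pt]{article}

\usepackage[UKenglish]{babel}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\rd{\mathrm{d}}
\def\re{\mathrm{e}}
\def\ri{\mathrm{i}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\qand{\quad\mbox{and}\quad}
\def\ba{\mathbf{a}}
\def\bg{\mathbf{g}}
\def\bu{\mathbf{u}}
\def\bw{\mathbf{w}}
\def\bz{\mathbf{z}}
\def\bA{\mathbf{A}}
\def\bF{\mathbf{F}}
\def\bJ{\mathbf{J}}
\def\bM{\mathbf{M}}
\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}
\def\jxi{\langle\xi\rangle}

\begin{document}

\begin{center}
\textbf{\Large Validity of the multiphase Whitham equations}\\[2mm]
\textbf{\Large from a single contraction estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
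\noindent A short proof is given of the theorem of Bridges, Kostianko and
Schneider that analytic solutions of the multiphase Whitham equations, and
their higher-order corrections, approximate solutions of coupled nonlinear
Schr\"odinger equations on the modulation time scale. The dispersion is made
skew-symmetric by adding one unknown for each phase, and a Gevrey norm is used
in which integration in time gains a full derivative. The resulting contraction
estimate gives existence, uniqueness, the correctors, and the error bounds of
every order. Energy estimates, regularization and residual estimates are not
needed. There is no restriction on the size of the data, the number of phases,
or the type of the modulation equations.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Near a family of periodic or multiphase wavetrains, Whitham theory replaces a
nonlinear wave equation by a first-order quasilinear system for the parameters
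of the family (\textsc{Whitham}~\cite{w74},
\textsc{Ablowitz \& Benney}~\cite{ab70}). These Whitham modulation equations
(WMEs) are posed in the slow variables $X=\eps x$ and $T=\eps t$. Their
derivation is formal, and the validity problem is to show that their solutions
are followed by exact solutions for times $t$ of order $\eps^{-1}$.

For the cubic nonlinear Schr\"odinger (NLS) equation this was shown by
\textsc{D\"ull \& Schneider}~\cite{ds09}. The multiphase problem was solved by
\textsc{Bridges, Kostianko \& Schneider}~\cite{bks20} for the coupled NLS (CNLS)
equations
\begin{equation}\label{cnls}
\ri\partial_t\Psi_j+\partial_x^2\Psi_j
+\sum_{l=1}^N\Gamma_{jl}|\Psi_l|^2\Psi_j=0\,,\quad j=1,\ldots,N\,,\quad x\in\R\,,
\end{equation}
with $N=2$, $\Gamma_{jj}=\pm1$, $\Gamma_{12}=\Gamma_{21}\neq0$ and
$\det\Gamma\neq0$. In terms of logarithmic amplitudes and local wavenumbers,
\eqref{cnls} reads
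\begin{equation}\label{exact}
\partial_T\bu=\bM(\bu)\partial_X\bu+\eps^2\bF[\bu]\,,
\end{equation}
where $\bF$ is a nonlinear differential operator of third order, and the WMEs
are
\begin{equation}\label{wme}
\partial_T\bu^*=\bM(\bu^*)\partial_X\bu^*\,.
\end{equation}
The system \eqref{wme} need not be hyperbolic, and so it is studied in Gevrey
spaces $G^m_\sigma$ of functions analytic in the strip
$|\mathrm{Im}\,X|<\sigma$. The main result of \cite{bks20} (Theorems 5.2 and 5.3
there) is that for every solution $\bu^*\in C([0,T_0],G^0_{2\sigma})$ of
\eqref{wme} there are a time $T_1>0$ and, for small $\eps$, solutions
$\check\bu$ of \eqref{exact} with
\begin{equation}\label{goal}
\sup_{T\in[0,T_1]}\|\check\bu(T)-\widetilde\bu^n(T)\|_{G^0_\sigma}
\le C_2\,\eps^{2n+2}\,.
\end{equation}
Here $\widetilde\bu^0=\bu^*$, and $\widetilde\bu^n$ is the Whitham approximation
with $n$ correctors.

The proof in \cite{bks20} uses energy estimates in a shrinking strip three
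times: for the WMEs, for the correctors and their residual, and for the error.
The last of these needs an $\eps$-dependent anisotropic energy and a
term-by-term treatment of the higher derivatives. Existence is obtained by
vanishing viscosity. \textsc{Haas, de Rijk \& Schneider}~\cite{hrs21} follow a
similar plan for a dissipative system.

Closely related is the semiclassical limit of scalar NLS equations with
analytic data, which was treated with complex-analytic tools by
\textsc{G\'erard}~\cite{g93} and \textsc{Thomann}~\cite{t08}. The most
elementary treatment known to us, and the nearest in method to this paper, is
that of \textsc{Carles \& Gallo}~\cite{cg17}. They use the complex amplitude of
\textsc{Grenier}~\cite{g98}, which makes the dispersion skew-symmetric, and
construct solutions uniformly in $\eps$ by iterating linear equations with
variable coefficients. The iteration is controlled by energy estimates with a
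gain of half a derivative. Further energy estimates give the leading error, the
first corrector, and the corrected error.

In this paper \eqref{goal} is proved, for all $n$, from three observations.
\begin{enumerate}
\item[(i)] When $\eps$ times the gradient of each logarithmic amplitude is
taken as a further unknown, $\eps$ occurs only in a skew-symmetric linear term
with constant coefficients. This is the extended formulation known from
Korteweg fluids (\textsc{Benzoni-Gavage et al.}~\cite{bdd06}). It is used with a
small parameter by \textsc{Audiard \& Vassenet}~\cite{av25}, who attribute it to
F.~Coquel.
\item[(ii)] When the supremum over time is taken \emph{before} the integral over
frequency, the Duhamel integral gains a full derivative, with a small constant.
Norms of this kind go back to \textsc{Duchon \& Robert}~\cite{dr88} (see also
\textsc{Ambrose et al.}~\cite{aln25}). Here they are combined with the
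shrinking strip of \textsc{Ovsyannikov}~\cite{o65}.
\item[(iii)] In such a norm the time-integrated Whitham operator is the identity
minus a contraction, and so it has a smooth local inverse. A bounded family of
solutions of \eqref{exact} then expands in powers of $\eps^2$ by the usual
bootstrap of regular perturbation theory, and its coefficients are the
correctors.
\end{enumerate}
None of these devices is claimed as new, and the idea of bounding the exact
solutions before expanding them is already in \cite{g98,cg17}. The contribution
is their combination, which reduces the analysis to Young's inequality and the
bound $\int_0^T\re^{-\lambda T'}\rd T'\le1/\lambda$. Apart from elementary
analysis, only the contraction mapping principle and the inverse function
theorem in Banach spaces are assumed.

The equations are set out in \S\ref{sec-formal}. Observations (i) and (ii) are
used in \S\ref{sec-CK} to construct exact solutions. Observation (iii) is the
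subject of \S\ref{sec-approx}, and the validity theorem is stated in full in
\S\ref{sec-summary}. Three elementary properties of the norm are verified in the
appendix.
\medskip

\noindent{\bf Remarks.} (a) From now on $N\ge1$ and the real matrix $\Gamma$ are
arbitrary. (b) Apart from the $\Psi_j$, all functions of $X$ are real-valued, and
entire functions are real for real arguments. Vectors carry the Euclidean norm
and matrices the operator norm.

\section{Formal derivation of the WMEs and their correctors}
\label{sec-formal}

Substitute $\Psi_j=\exp\big(r_j(X,T)+\ri\eps^{-1}\phi_j(X,T)\big)$ into
\eqref{cnls}, divide by $\Psi_j$, and separate real and imaginary parts. With
$v_j=\partial_X\phi_j$ the result is
\begin{equation}\label{rv}
\begin{aligned}
\partial_Tr_j&=-\partial_Xv_j-2v_j\partial_Xr_j\,,\\
\partial_Tv_j&=\partial_X\Big(-v_j^2+\sum_l\Gamma_{jl}\re^{2r_l}
+\eps^2\partial_X^2r_j+\eps^2(\partial_Xr_j)^2\Big)\,,
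\end{aligned}
\end{equation}
where the large bracket is $\partial_T\phi_j$. Conversely, a solution of
\eqref{rv} determines the $\phi_j$ up to constants, and hence a solution of
\eqref{cnls}. The zero solution corresponds to the basic wavetrain
$\Psi_j=\exp(\ri t\sum_l\Gamma_{jl})$.

With $\bu=(r_1,v_1,\ldots,r_N,v_N)$, the system \eqref{rv} is \eqref{exact}. The
matrix $\bM$ is entire, and the $(r_j,v_j)$ components of $\bF[\bu]$ are
$(0,\,\partial_X^3r_j+2\partial_Xr_j\,\partial_X^2r_j)$. For $N=2$ these are the
equations of \cite[\S2]{bks20}.

Put $\nu=\eps^2$. The approximation of order $n$ associated with a solution
$\bu^*$ of \eqref{wme} is
\begin{equation}\label{ansatz}
\widetilde\bu^n=\bu^*+\nu\bu^1+\cdots+\nu^n\bu^n\,.
\end{equation}
As in \cite[\S4]{bks20}, the correctors $\bu^k$ have zero initial data, and
their equations are found by inserting \eqref{ansatz} in \eqref{exact} and
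collecting the coefficient of $\nu^k$:
\begin{equation}\label{correctors}
\partial_T\bu^k=\bM(\bu^*)\partial_X\bu^k
+\big(D\bM(\bu^*)\bu^k\big)\partial_X\bu^*+\bF_k\,,\qquad \bu^k(0)=0\,.
\end{equation}
The term $\bF_k$ depends only on $\bu^*,\bu^1,\ldots,\bu^{k-1}$ and their
$X$-derivatives. Its explicit form will not be needed.

\section{Cauchy-Kowalevskaya theory with dispersion}
\label{sec-CK}

This section treats the problem
\begin{equation}\label{abstract}
\partial_T\bU=\bJ\partial_X^2\bU+\bA(\bU)\partial_X\bU\,,\qquad\bU(0)=\bU_0\,,
\end{equation}
where $\bU(X,T)\in\R^d$, the matrix $\bA$ is entire, and $\bJ$ is a constant real
skew-symmetric matrix. The aim is an existence time and a bound that do not
depend on $\bJ$.

Write $\jxi=1+|\xi|$, and normalize the Fourier transform so that
$\widehat{uv}=\widehat u*\widehat v$. The Gevrey space $G^m_\sigma$ has the norm
\[
\|u\|_{G^m_\sigma}=\big\|\jxi^m\re^{\sigma\jxi}\widehat u\big\|_{L^2}\,,
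\]
which is equivalent to the one in \cite{bks20}. Clearly $G^0_{\sigma'}$ embeds in
$G^m_\sigma$ for every $m$ when $\sigma<\sigma'$.

Fix a time $\tau>0$ and a loss of width $\delta>0$. For $s>0$, $m\in\{0,1\}$ and
$u=u(X,T)$, define
\begin{equation}\label{norm}
[u]_s(\xi)=\max_{0\le T\le\tau}\re^{(s+\delta-\delta T/\tau)\jxi}\,
|\widehat u(\xi,T)|
\qand
\|u\|_{s,m}=\big\|\jxi^m[u]_s\big\|_{L^2}\,.
\end{equation}
Thus the strip shrinks from $s+\delta$ to $s$. Let $B^m_s$ be the space of those
$u$ for which $\widehat u$ is measurable in $\xi$, continuous in $T\in[0,\tau]$
for almost every $\xi$, and $\|u\|_{s,m}<\infty$. It is a Banach space, because
multiplication of $\widehat u$ by the weight identifies it with a closed real
subspace of $L^2\big(\R;C([0,\tau],\mathbb{C}^d)\big)$. The following properties
are checked in Appendix~\ref{app}.
\begin{enumerate}
\item[(P1)] $B^1_s$ embeds in $C([0,\tau],G^1_s)$. In the other direction, if
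$u\in C^1([0,\tau],G^1_{s+\delta})$ then $u\in B^1_s$ and
\[
\|u\|_{s,1}\le\|u(0)\|_{G^1_{s+\delta}}
+\int_0^\tau\|\partial_Tu\|_{G^1_{s+\delta}}\,\rd T\,.
\]
\item[(P2)] If $s<s'$ then $\|u\|_{s,1}\le\|u\|_{s',1}$, and every $\partial_X^k$
is bounded from $B^1_{s'}$ to $B^1_s$.
\item[(P3)] $\|uv\|_{s,m}\le3\|u\|_{s,1}\|v\|_{s,m}$ for $m=0,1$. The map
$\bU\mapsto\bA(\bU)\partial_X\bU$ is $C^\infty$ from $B^1_s$ to $B^0_s$. On the
ball $\|\bU\|_{s,1}\le R$ it has a Lipschitz constant $L_\bA(R)$ that is
independent of $s$, $\delta$ and $\tau$.
\end{enumerate}

By an \emph{analytic solution} of an equation on $[0,\tau]$ we mean a
distributional solution that lies in $C([0,\tau],G^0_\rho)$ for some $\rho>0$.
For time-independent functions $\|u\|_{s,m}=\|u\|_{G^m_{s+\delta}}$, so (P3) also
holds in Gevrey spaces. The equation therefore shows that an analytic solution
of \eqref{abstract} is in $C^1([0,\tau],G^m_{\rho'})$ for all $m$ and all
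$\rho'<\rho$.

Introduce the linear flow and the Duhamel operator,
\[
S(T)=\exp(T\bJ\partial_X^2)\qand
(K_\bJ\bg)(T)=\int_0^TS(T-T')\bg(T')\,\rd T'\,.
\]

\begin{lemma}\label{lem-gain}
For every real skew-symmetric $\bJ$,
\[
\|S(\cdot)\bU_0\|_{s,1}=\|\bU_0\|_{G^1_{s+\delta}}
\qand
\|K_\bJ\bg\|_{s,1}\le\frac{\tau}{\delta}\,\|\bg\|_{s,0}\,.
\]
\end{lemma}

\begin{proof}
The symbol $\exp(-T\xi^2\bJ)$ of $S(T)$ is an orthogonal matrix, which gives the
identity. The weight in \eqref{norm} decays in $T$ at the rate
$\lambda=\delta\jxi/\tau$, and so
\[
[K_\bJ\bg]_s(\xi)\le[\bg]_s(\xi)\max_{0\le T\le\tau}
\int_0^T\re^{-\lambda(T-T')}\,\rd T'
\le\frac{\tau}{\delta\jxi}\,[\bg]_s(\xi)\,.
\]
Multiply by $\jxi$ and take the $L^2$ norm.
\end{proof}

The lemma and (P3) give the contraction estimate on which the paper rests. If
$\tau L_\bA(R)\le\delta/2$, then for $\bU,\bV$ in the closed ball of radius $R$
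in $B^1_s$,
\begin{equation}\label{contraction}
\big\|K_\bJ\big(\bA(\bU)\partial_X\bU-\bA(\bV)\partial_X\bV\big)\big\|_{s,1}
\le\tfrac12\|\bU-\bV\|_{s,1}\,.
\end{equation}

\begin{theorem}\label{thm-CK}
If $\|\bU_0\|_{G^1_{s+\delta}}\le R/2$ and $\tau L_\bA(R)\le\delta/2$, then
\eqref{abstract} has an analytic solution on $[0,\tau]$ with
$\|\bU\|_{s,1}\le R$. Moreover, any two analytic solutions of \eqref{abstract}
with the same initial data agree on their common interval of definition.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-gain} and \eqref{contraction}, the map
\[
\bU\mapsto S(\cdot)\bU_0+K_\bJ\big(\bA(\bU)\partial_X\bU\big)
\]
takes the closed ball of radius $R$ in $B^1_s$ into itself and is a contraction
there. Its fixed point is the required solution.

Now let two analytic solutions on $[0,\tau_0]$ have the same data. Choose new
values of $s$ and $\delta$, so small that both lie in
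$C^1([0,\tau_0],G^1_{s+\delta})$. By (P1) their restrictions to $[0,\tau]$ lie in
a ball of $B^1_s$ whose radius is independent of $\tau\le\tau_0$. Both are fixed
points of the above map, so by \eqref{contraction} they agree on $[0,\tau]$ for
small $\tau$. Restarting from the last time up to which they agree shows that
this time is $\tau_0$.
\end{proof}

\subsection{Exact solutions of CNLS on a uniform time interval}

With the additional unknowns $p_j=\eps\partial_Xr_j$, the system \eqref{rv}
gives
\begin{equation}\label{extended}
\begin{aligned}
\partial_Tr_j&=-\partial_Xv_j-2v_j\partial_Xr_j\,,\\
\partial_Tv_j&=\eps\partial_X^2p_j
+\partial_X\Big(p_j^2-v_j^2+\sum_l\Gamma_{jl}\re^{2r_l}\Big)\,,\\
\partial_Tp_j&=-\eps\partial_X^2v_j-2\partial_X(v_jp_j)\,.
\end{aligned}
\end{equation}
This has the form \eqref{abstract} with $d=3N$. The parameter $\eps$ appears
only in the skew-symmetric matrix $\bJ$. In the next theorem and in
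\S\ref{sec-summary}, $\bA$ is the matrix of the first-order terms in
\eqref{extended}, which depends only on $\Gamma$.

\begin{theorem}\label{thm-exact}
Let $\|\ba\|_{G^2_{s+\delta}}\le R/2$ and $\tau L_\bA(R)\le\delta/2$. For every
$\eps\in[0,1]$, equation \eqref{exact} has a unique analytic solution on
$[0,\tau]$ with $\bu(0)=\ba$, and $\|\bu\|_{s,1}\le R$.
\end{theorem}

\begin{proof}
Extend $\ba$ to $\bU_0$ by setting $p_j(0)=\eps\partial_Xr_j(0)$. Then
$|\widehat\bU_0|\le\jxi|\widehat\ba|$, so Theorem~\ref{thm-CK} gives a solution
of \eqref{extended} of norm at most $R$. By the first and third equations,
$z_j=p_j-\eps\partial_Xr_j$ satisfies
\[
\partial_Tz_j+2\partial_X(v_jz_j)=0\,,\qquad z_j(0)=0\,.
\]
Since $v_j$ and $\partial_Xv_j$ are bounded, integration along the
characteristics $\dot X=2v_j$ gives $z_j=0$. The first two equations in
\eqref{extended} are then \eqref{rv}. Conversely, every analytic solution of
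\eqref{rv} extends to one of \eqref{extended}, and so uniqueness follows from
Theorem~\ref{thm-CK}.
\end{proof}

The case $\eps=0$ is local existence and uniqueness for the WMEs.

\section{Expansion of solutions of the perturbed problem}
\label{sec-approx}

Once the exact solutions are bounded, the structure of the dispersion plays no
further part, and $\nu\bF$ can be treated as a regular perturbation.

\begin{theorem}\label{thm-expand}
Let $n\ge0$ be an integer, let $s_0>0$, and suppose that
$\tau L_\bM(2R)\le\delta/2$. Let $\bu^*$ solve \eqref{wme} and, for all small
$\nu=\eps^2>0$, let $\bu_\nu$ solve \eqref{exact}, with
\begin{equation}\label{bounds}
\|\bu^*\|_{s_0,1}\le R\,,\qquad\|\bu_\nu\|_{s_0,1}\le R\,,\qquad
\|\bu_\nu(0)-\bu^*(0)\|_{G^1_{s_0+\delta}}\le C\nu^{n+1}\,.
\end{equation}
Then the equations \eqref{correctors}, $1\le k\le n$, have unique analytic
solutions on $[0,\tau]$, and
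\begin{equation}\label{expansion}
\|\bu_\nu-\widetilde\bu^n\|_{s,1}=\cO(\nu^{n+1})\quad\mbox{as }\nu\to0\,,
\quad\mbox{for every } s\in(0,s_0)\,.
\end{equation}
For given $\bu^*$, the estimate is uniform over all families $\bu_\nu$ that
satisfy \eqref{bounds}.
\end{theorem}

\begin{proof}
Let $K_0$ be the Duhamel operator for $\bJ=0$, that is, integration from $0$ to
$T$, and put
\[
\Phi(\bu)=\bu-K_0\big(\bM(\bu)\partial_X\bu\big)\,.
\]
This is a $C^\infty$ map of each $B^1_s$ into itself. By \eqref{contraction},
with $\bM$ in place of $\bA$, the map $\mathrm{id}-\Phi$ has Lipschitz constant
$\frac12$ on the ball of radius $2R$. Hence, on that ball,
\begin{equation}\label{inverse}
\|\bu-\bw\|_{s,1}\le2\|\Phi(\bu)-\Phi(\bw)\|_{s,1}\,.
\end{equation}
Integrating \eqref{wme} and \eqref{exact} in time gives $\Phi(\bu^*)=\bu^*(0)$
and $\Phi(\bu_\nu)=\bu_\nu(0)+\nu K_0\bF[\bu_\nu]$. Therefore, in $B^1_s$ for
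every $s<s_0$,
\begin{equation}\label{key}
\Phi(\bu_\nu)=\Phi(\bu^*)+\nu K_0\bF[\bu_\nu]+\cO(\nu^{n+1})\,.
\end{equation}
By (P2), (P3) and Lemma~\ref{lem-gain}, $K_0\bF$ is the sum of a bounded linear
map and a bounded quadratic map from $B^1_{s'}$ to $B^1_s$ whenever $s<s'$.
Taking $s'=s_0$ shows that $K_0\bF[\bu_\nu]$ is bounded in $B^1_s$. So
\eqref{inverse} and \eqref{key} give
\begin{equation}\label{leading}
\|\bu_\nu-\bu^*\|_{s,1}=\cO(\nu)\quad\mbox{for every }s<s_0\,,
\end{equation}
which is the theorem for $n=0$.

For the higher orders, note that $\|D\Phi(\bu^*)-\mathrm{id}\|\le\frac12$ in
$B^1_s$. By the inverse function theorem, $\Phi$ is a $C^\infty$ diffeomorphism
from a neighbourhood of $\bu^*$ onto a neighbourhood of $\Phi(\bu^*)$. By
\eqref{leading}, the former contains $\bu_\nu$ for small $\nu$.

Say that a family in a Banach space \emph{expands to order $k$} if it equals a
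polynomial in $\nu$, with coefficients in that space, up to $\cO(\nu^{k+1})$. By
Taylor's formula, this property is preserved by any map that is $C^\infty$ near
the constant term. Multiplication by $\nu$ raises the order by one.

Suppose that $\bu_\nu$ expands to order $k<n$ in every $B^1_s$ with $s<s_0$. For
$k=0$ this is \eqref{leading}. Given $s<s_0$, use the hypothesis in $B^1_{s'}$
with $s<s'<s_0$. It shows that the right-hand side of \eqref{key} expands to
order $k+1$ in $B^1_s$. On applying $\Phi^{-1}$, so does $\bu_\nu$. By induction,
\[
\bu_\nu=\bu^*+\nu\bu^1+\cdots+\nu^n\bu^n+\cO(\nu^{n+1})
\]
in every $B^1_s$ with $s<s_0$, for certain coefficients $\bu^k$. These do not
depend on $s$, since the spaces are nested. At each step the polynomial is
determined by $\bu^*$, and the remainder is bounded using only \eqref{bounds},
which gives the stated uniformity. Inserting the expansion in \eqref{key} and
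comparing the coefficients of $\nu,\ldots,\nu^n$ gives the equations
\eqref{correctors}, integrated in time. Thus the $\bu^k$ are correctors.

Finally, suppose that two sets of analytic correctors agree below order $k$,
and let $\bz$ be their difference at order $k$. Then $(\bu^*,\bz)$ and
$(\bu^*,0)$ are analytic solutions, with the same data, of
\[
\partial_T\bu=\bM(\bu)\partial_X\bu\,,\qquad
\partial_T\bz=\bM(\bu)\partial_X\bz+\big(D\bM(\bu)\bz\big)\partial_X\bu\,.
\]
This system has the form \eqref{abstract} with $\bJ=0$, so $\bz=0$ by
Theorem~\ref{thm-CK}.
\end{proof}

\subsection{Summary: the validity theorem}
\label{sec-summary}

\begin{theorem}\label{thm-main}
Let $0<\sigma<\sigma_0$ and $T_0>0$, and let
$\bu^*\in C([0,T_0],G^0_{\sigma_0})$ be a solution of the WMEs \eqref{wme} with
$\|\bu^*(0)\|_{G^0_{\sigma_0}}\le C_{wh}$. There is a time $T_1\in(0,T_0]$,
depending only on $\Gamma$, $\sigma$, $\sigma_0$, $C_{wh}$ and $T_0$, such that
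the correctors of all orders exist and are unique on $[0,T_1]$, and the
following holds.

For all integers $n,m\ge0$ and every $C_1>0$ there are $C_2,\eps_0>0$ such that,
whenever
\[
0<\eps<\eps_0\qand\|\ba-\bu^*(0)\|_{G^0_{\sigma_0}}\le C_1\eps^{2n+2}\,,
\]
equation \eqref{exact} has a unique analytic solution $\check\bu$ on $[0,T_1]$
with $\check\bu(0)=\ba$, and
\[
\sup_{T\in[0,T_1]}\|\check\bu(T)-\widetilde\bu^n(T)\|_{G^m_\sigma}
\le C_2\,\eps^{2n+2}\,.
\]
\end{theorem}

\begin{proof}
Put $\delta=(\sigma_0-\sigma)/3$ and $s_0=\sigma+\delta$, so that
$s_0+\delta<\sigma_0$. Choose $R$ so that the ball of radius $C_{wh}+1$ in
$G^0_{\sigma_0}$ lies in the ball of radius $R/2$ in $G^2_{s_0+\delta}$, and set
\[
T_1=\tau=\min\Big\{T_0\,,\ \frac{\delta}{2L_\bA(R)}\,,\
\frac{\delta}{2L_\bM(2R)}\Big\}\,.
\]
If $\eps\le1$ and $C_1\eps^2\le1$, then Theorem~\ref{thm-exact} provides
$\check\bu$, with $\|\check\bu\|_{s_0,1}\le R$. The same theorem with $\eps=0$
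and data $\bu^*(0)$ shows, by uniqueness, that $\|\bu^*\|_{s_0,1}\le R$. Hence
\eqref{bounds} holds and Theorem~\ref{thm-expand} applies. Take
$s\in(\sigma,s_0)$ in \eqref{expansion}, and use (P1) and the embedding of
$G^1_s$ in $G^m_\sigma$.
\end{proof}

Take $N=2$, $\sigma_0=2\sigma$, $m=0$ and $\ba=\bu^*(0)$. Then the case $n=0$ is
Theorem~5.2 of \cite{bks20}, and the case of general $n$ is Theorem~5.3 of that
paper.

\section{Concluding Remarks}

The dispersion is used in two different ways in the proof. For the uniform
bound it is placed in the linear flow $S(T)$, where it has no effect on the
norm. For the error it is placed on the right-hand side of \eqref{key}, where it
carries a factor $\eps^2$ and costs an arbitrarily small part of the strip. The
condition for \eqref{contraction} does not involve $s$, so this cost can be paid
any number of times without shortening the time interval. That is why $T_1$ is
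independent of $n$ and $m$.

As in \cite{bks20}, the time $T_1$ may be smaller than $T_0$, and the data must
be analytic. The argument makes no use of hyperbolicity and says nothing about
Sobolev data, for which see \textsc{Bridges, Kostianko \& Zelik}~\cite{bkz21} in
the single-phase hyperbolic case.

\appendix
\section{Elementary Properties of the Norm}
\label{app}

\begin{proof}[Proof of (P1)]
For every $T$ we have $\re^{s\jxi}|\widehat u(\xi,T)|\le[u]_s(\xi)$. This gives
$\|u(T)\|_{G^1_s}\le\|u\|_{s,1}$, and continuity in $T$ follows by dominated
convergence. If $u\in C^1([0,\tau],G^1_{s+\delta})$, write
$\widehat u(\xi,T)=\widehat u(\xi,0)+\int_0^T\widehat{\partial_Tu}(\xi,T')\,\rd T'$.
For almost every $\xi$ this is continuous in $T$, and
\[
[u]_s(\xi)\le\re^{(s+\delta)\jxi}\Big(|\widehat u(\xi,0)|
+\int_0^\tau|\widehat{\partial_Tu}(\xi,T)|\,\rd T\Big)\,.
\]
Now apply Minkowski's integral inequality.
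\end{proof}

\begin{proof}[Proof of (P2)]
We have $[\partial_X^ku]_s=|\xi|^k\re^{-(s'-s)\jxi}[u]_{s'}$. The factor in front
of $[u]_{s'}$ is bounded, and it is at most $1$ when $k=0$.
\end{proof}

\begin{proof}[Proof of (P3)]
The inequality $\jxi\le\langle\xi-\zeta\rangle+\langle\zeta\rangle$ gives
\[
[uv]_s\le[u]_s*[v]_s\qand
\jxi[uv]_s\le\big(\jxi[u]_s\big)*[v]_s+[u]_s*\big(\jxi[v]_s\big)\,.
\]
The same majorant shows, by dominated convergence, that $\widehat{uv}$ is
continuous in $T$. Since $\int_\R\jxi^{-2}\rd\xi=2$, the Cauchy-Schwarz
inequality gives $\|[u]_s\|_{L^1}\le\sqrt2\,\|u\|_{s,1}$. Young's inequality
$\|f*g\|_{L^2}\le\|f\|_{L^1}\|g\|_{L^2}$ now yields the product estimate, with
constant $\sqrt2$ for $m=0$ and $2\sqrt2<3$ for $m=1$.

Write $\bA(\bU)=\sum_\beta\bA_\beta\bU^\beta$ in multi-index notation. Since
$\|\partial_X\bU\|_{s,0}\le\|\bU\|_{s,1}$, the term
$\bU^\beta\bA_\beta\partial_X\bU$ is the restriction to the diagonal of a
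$(|\beta|+1)$-linear map from $B^1_s$ to $B^0_s$ of norm at most
$3^{|\beta|}|\bA_\beta|$. As $\bA$ is entire, the sum of these terms and all its
differentiated series converge uniformly on bounded sets. The sum is therefore
$C^\infty$, and on the ball of radius $R$ its derivative is bounded by
\[
L_\bA(R)=\sum_\beta(|\beta|+1)\,|\bA_\beta|\,(3R)^{|\beta|}\,.\qedhere
\]
\end{proof}

\end{document}
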